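\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newcommand{\ml}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[One energy identity for Blackstock's model]{One energy identity for Blackstock's model of thermoviscous flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Blackstock's model of nonlinear acoustics in $\mb{R}^n$, without Becker's assumption, and give short proofs of the five main theorems of Chen, Ikehata and Palmieri. They concern the large time profiles, the optimal $L^2$ estimates, the first- and second-order expansions for small thermal diffusivity $\kappa$, and the global existence of small data solutions. All five are deduced from one energy identity in the phase space. No characteristic root is computed, and the nonlinear term is handled by Young's convolution inequality. The argument also improves the errors in the two expansions from $\kappa^{1/2}$ and $\kappa^{3/2}$ to $\kappa$ and $\kappa^2$.
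\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background of the model}
Blackstock \cite{Blackstock} derived a scalar equation for the velocity potential of a weakly nonlinear, irrotational flow of a viscous and heat conducting perfect gas. In the form studied by Chen, Ikehata and Palmieri \cite{CIP}, its Cauchy problem is
\begin{equation}\label{NL}
\begin{cases}
(\partial_t-\kappa\Delta)(\psi_{tt}-\Delta\psi-\delta\Delta\psi_t)+\kappa(\gamma-1)(a-\kappa)\Delta^2\psi_t=F(\psi),\\
(\psi,\psi_t,\psi_{tt})(0,x)=(\psi_0,\psi_1,\psi_2)(x),
\end{cases}
\end{equation}
for $x\in\mb{R}^n$, $t>0$, where
\[
F(\psi):=c_0^{-2}\left(2|\nabla\psi_t|^2+2\nabla\psi\cdot\nabla\Delta\psi+(\gamma-1)(\Delta\psi)^2+(\gamma-1)\psi_t\Delta\psi_t\right).
\]
Here $a>0$ is the viscous coefficient (written $b\nu$ in \cite{CIP}), $\kappa>0$ is the modified thermal diffusivity, $\gamma>1$ is the ratio of specific heats, $c_0>0$ is the speed of sound, and $\delta:=a+(\gamma-1)\kappa$. The \emph{linear problem} is \eqref{NL} with $F$ replaced by $0$. Becker's assumption is the relation $\kappa=a$, under which the operator splits into a heat operator and a viscoelastic damped wave operator. We neither assume nor exclude it.

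\subsection{Earlier results and their proofs}
For boundary value problems we refer to \cite{BK,BM} under Becker's assumption, and to \cite{KT} without it. The Cauchy problem was treated in \cite{CIP} for $0<\kappa\ll1$. That paper singles out five theorems as its main results; they are listed in Table \ref{Tab}.

Their proofs use three sets of tools. The large time results rest on an analysis of the characteristic roots in three frequency zones, with separate lower bound arguments for $n\leqslant3$, $n=4$ and $n\geqslant5$. The singular limits use energy estimates for an inhomogeneous problem and an explicit representation of the corrector. The nonlinear result uses fractional Gagliardo--Nirenberg, Leibniz and embedding inequalities. Later, Chen and Takeda \cite{CT} refined the expansion of the roots by Cardano's formula. They extended the optimal estimates to all $n\geqslant1$ and to data $\psi_j\in H^{-2j}\cap L^1$, and found second-order large time profiles.

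\subsection{Main purposes of the paper}
Our purpose is to derive all five theorems from one elementary computation, Proposition \ref{Main}. Each statement below contains its counterpart in \cite{CIP}. No result of \cite{CIP} or \cite{CT} is used in the proofs.

\begin{table}[ht]
\centering
\caption{The main theorems of \cite{CIP} and their counterparts}\label{Tab}
\begin{tabular}{llll}
\toprule
Subject & In \cite{CIP} & Here & Difference\\
\midrule
Large time profiles & Thm.~2.2 & Thm.~\ref{ThmA} & $L^1$ replaces weighted $L^1$\\
Optimal estimates & Thm.~2.3 & Thm.~\ref{ThmB} & in the generality of \cite{CT}\\
Limit $\kappa\downarrow0$ & Thm.~3.2 & Thm.~\ref{ThmC} & rate $\kappa$ replaces $\kappa^{1/2}$\\
Second-order expansion & Thm.~4.1 & Thm.~\ref{ThmD} & rate $\kappa^2$ replaces $\kappa^{3/2}$\\
Global existence & Thm.~5.1 & Thm.~\ref{ThmE} & every $\kappa>0$\\
\bottomrule
\end{tabular}
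\end{table}

Proposition \ref{Main} is a stability estimate for the Fourier transformed equation. Each linear profile is justified by inserting it into the equation and applying this estimate to the error. The lower bound follows, in all dimensions at once, by keeping only the frequencies with $\cos(|\xi|t)\leqslant0$. In the nonlinear problem we integrate in time first, which leaves a convolution inequality in $\xi$ alone.

The general techniques are known. Energy estimates in the phase space go back at least to \cite{UKS}, and were applied to a third-order acoustic equation in \cite{PS}. The link between quadratic Lyapunov functions and the Routh--Hurwitz conditions is classical \cite{Parks}. The computation closest to ours is \cite[Subsection 3.1]{CIP}, which uses the multiplier $u''+a|\xi|^2u'+k|\xi|^2u$ with a constant $k$. We make the coefficient of $u$ proportional to $|\xi|^2+\gamma a\kappa|\xi|^4$, and we keep the dissipation instead of using it to absorb the source. This is what allows one identity to serve for all five theorems. The weight in Section \ref{SecNL} is a truncation of the Gevrey weights of \cite{FT}, which were used to obtain decay in \cite{OT,CDX}. Taking the time norm first is an idea from \cite{CL}, and majorants in the phase space appear in \cite{LJS}.

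\medskip
\noindent\textbf{Notation:} We set $\widehat f(\xi):=\int\ee^{-ix\cdot\xi}f(x)\dd x$, $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$ and
\[
r:=|\xi|,\qquad \rho:=\min\{1,r^2\},\qquad \Lambda:=\max\{r,r^2\},\qquad\mbox{so that}\quad \Lambda\sqrt\rho=r^2.
\]
Primes denote time derivatives. The positive constants $c$, $C$ and those implied by $\lesssim$ and $\approx$ are independent of $t$, $\xi$ and the data. They may depend on $\kappa$ unless we say otherwise. We will use the following consequence of scaling:
\begin{equation}\label{scale}
\|r^k\ee^{-cr^2t}\|_{L^2(r\leqslant1)}+\|r^k\ee^{-r\sqrt t}\|_{L^2(r\leqslant1)}\lesssim(1+t)^{-\frac k2-\frac n4}\qquad\mbox{if } k>-\tfrac n2.
\end{equation}

\section{Energy estimates in the phase space}
After the Fourier transform in $x$, the operator in \eqref{NL} becomes $\ml P=\ml P(\partial_t)$, where
\begin{align}
\ml P(\lambda)&=(\lambda+\kappa r^2)(\lambda^2+\delta r^2\lambda+r^2)+\kappa(\gamma-1)(a-\kappa)r^4\lambda\label{P1}\\
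&=(\lambda+\gamma\kappa r^2)(\lambda^2+ar^2\lambda+r^2)-(\gamma-1)\kappa r^4\label{P2}\\
&=\lambda^3+p_2\lambda^2+p_1\lambda+p_0,\notag
\end{align}
with
\[
p_2:=(a+\gamma\kappa)r^2,\qquad p_1:=r^2+\gamma a\kappa r^4,\qquad p_0:=\kappa r^4.
\]
As usual, all equations are solved as ordinary differential equations in $t$ for almost every $\xi$. We write
\[
[u]:=\Lambda^2|u|+\Lambda|u'|+|u''|,\qquad W=W(t,\xi):=\ee^{\sqrt{\rho t}}.
\]

\begin{prop}\label{Main}
Let $r>0$ and $\ml Pu=f$ on $[0,\infty)$, with $f$ locally integrable. Then
\begin{gather}
[u](t)\lesssim\ee^{-c\rho t}[u](0)+\int_0^t\ee^{-c\rho(t-\tau)}|f(\tau)|\dd\tau,\label{decay}\\
\sup_{t\geqslant0}W[u]+r\Lambda\big\|W(|u'|+r|u|)\big\|_{L^2(0,\infty)}\lesssim[u](0)+\int_0^\infty W|f|\dd t.\label{weight}
\end{gather}
Moreover, for $0<\kappa\leqslant1$ and with $C$ depending only on $a$ and $\gamma$,
\begin{equation}\label{unif}
r^2|u(t)|\leqslant C\Big([u](0)+\int_0^t|f(\tau)|\dd\tau\Big).
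\end{equation}
\end{prop}

\begin{proof}
Suppose first that $f=0$. Since the coefficients are real, we may take $u$ real. We multiply the equation by $u''+\alpha u'+\beta u$, where
\[
\alpha:=(a+\kappa)r^2,\qquad \beta:=\frac{a\,p_1}{2(a+\gamma\kappa)}.
\]
Using $u'''u'=(u''u')'-u''^2$, $u'''u=(u''u-\frac12u'^2)'$ and $u''u=(u'u)'-u'^2$, we obtain the identity
\begin{equation}\label{identity}
\tfrac12E'+\Gamma=0,
\end{equation}
in which, with $d:=\alpha p_1-p_0-\beta p_2$,
\begin{align*}
\Gamma&:=(p_2-\alpha)u''^2+d\,u'^2+\beta p_0u^2,\\
E&:=u''^2+2\alpha u'u''+2\beta uu''+(\alpha p_2+p_1-\beta)u'^2\\
&\qquad+2(\beta p_2+p_0)uu'+(\alpha p_0+\beta p_1)u^2.
\end{align*}
Completing squares, we have
\begin{align*}
E&=(u''+\alpha u'+\beta u)^2+\frac{p_2-\alpha}{\alpha}(\alpha u'+\beta u)^2+\frac{p_0}{\alpha}(u'+\alpha u)^2\\
&\qquad+\Big(p_1-\beta-\frac{p_0}{\alpha}\Big)u'^2+\beta\Big(p_1-\frac{\beta p_2}{\alpha}\Big)u^2.
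\end{align*}
Now $p_2-\alpha=(\gamma-1)\kappa r^2>0$. Also $p_0\leqslant\kappa r^2p_1$ and $\beta p_2=\frac a2r^2p_1$, so that $d\geqslant\beta p_2$. Hence $\Gamma\geqslant0$, and both brackets in the last line are at least $d/\alpha\geqslant\beta$. Since $\alpha\lesssim\Lambda$, $\beta\lesssim\Lambda^2$ and $p_j\lesssim\Lambda^{3-j}$, it follows that
\begin{equation}\label{coercive}
(u''+\alpha u'+\beta u)^2+\beta u'^2+\beta^2u^2\leqslant E\lesssim[u]^2.
\end{equation}
For $\kappa\leqslant1$ the upper bound is uniform in $\kappa$, and $\beta\geqslant ar^2/(2a+2\gamma)$. As $E$ is nonincreasing, this proves \eqref{unif}.

For fixed $\kappa$ we have $\beta\approx\Lambda^2$. Thus $E\approx[u]^2$ by \eqref{coercive}, and
\[
\Gamma\gtrsim r^2u''^2+r^2\Lambda^2(u'^2+r^2u^2)\gtrsim\rho[u]^2,
\]
because $r^2\geqslant\rho$ and $r^4=\rho\Lambda^2$. Choose $c>0$ with $2c\rho E\leqslant\Gamma$. Then \eqref{identity} gives
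\[
\ee^{2c\rho t}E(t)+\int_0^t\ee^{2c\rho\tau}\Gamma(\tau)\dd\tau\leqslant E(0).
\]
This proves \eqref{decay}, and also \eqref{weight} because $W\lesssim\ee^{c\rho t}$.

For general $f$, Duhamel's formula adds the term $\int_0^tK(t-\tau)f(\tau)\dd\tau$, where $K$ is the homogeneous solution with data $(0,0,1)$. The first two derivatives of this term fall on $K$, and $[K](0)=1$. The three estimates follow from those for $K$ by Minkowski's inequality, using $W(t)\leqslant W(t-\tau)W(\tau)$ for \eqref{weight}.
\end{proof}

For the limit $\kappa\downarrow0$ we also need the second-order analogue, which is well known (cf.\ \cite{IN}).

\begin{lemma}\label{Wave}
If $v''+ar^2v'+r^2v=g$, then, with constants depending only on $a$,
\[
(|v'|+\Lambda|v|)(t)\lesssim\ee^{-c\rho t}(|v'|+\Lambda|v|)(0)+\int_0^t\ee^{-c\rho(t-\tau)}|g(\tau)|\dd\tau.
\]
\end{lemma}
\begin{proof}
As above, we may take $g=0$ and $v$ real. Then
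\[
E_0:=v'^2+(v'+ar^2v)^2+2r^2v^2\approx v'^2+\Lambda^2v^2
\]
satisfies $E_0'=-2a(r^2v'^2+r^4v^2)\leqslant-c\rho E_0$.
\end{proof}

\section{Large time profiles and optimal estimates}
In this section $\kappa>0$ is fixed and $\psi$ solves the linear problem. Let $J_0,J_1,J_2$ be the Fourier multipliers with symbols
\[
\widehat J_0:=\ee^{-\kappa r^2t},\qquad
\widehat J_1:=\frac{\sin(rt)}{r}\ee^{-\frac\delta2r^2t},\qquad
\widehat J_2:=\frac{\ee^{-\kappa r^2t}-\cos(rt)\ee^{-\frac\delta2r^2t}}{r^2}.
\]

\subsection{Asymptotic profiles}
\begin{theorem}\label{ThmA}
Let $n\geqslant3$ and $\psi_0,\psi_1,\psi_2\in L^2\cap L^1$. Then, for $t\geqslant0$,
\[
\|(\psi-J_0\psi_0-J_1\psi_1-J_2\psi_2)(t,\cdot)\|_{L^2}\lesssim\sum_{j=0}^2(1+t)^{\frac{j-1}2-\frac n4}\|\psi_j\|_{L^2\cap L^1}.
\]
\end{theorem}

\begin{proof}
Put $V:=\sum_j\widehat J_j\widehat\psi_j$. We first show that, in every dimension,
\begin{equation}\label{profile}
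|\widehat\psi-V|\lesssim\ee^{-cr^2t}\big(r|\widehat\psi_0|+|\widehat\psi_1|+r^{-1}|\widehat\psi_2|\big)\qquad\mbox{for }r\leqslant1.
\end{equation}
Let $M:=[\widehat\psi](0)=r^2|\widehat\psi_0|+r|\widehat\psi_1|+|\widehat\psi_2|$. The function $V$ is a combination of the exponentials $\ee^{\lambda t}$ with $\lambda=-\kappa r^2$ and $\lambda=\pm ir-\frac\delta2r^2$, and its coefficients are bounded by $r^{-2}M$. For the last two exponents, $\lambda^2+\delta r^2\lambda+r^2=-\frac14\delta^2r^4$. Hence \eqref{P1} gives $\ml P(\lambda)=O(r^5)$ for all three, and
\[
|\ml PV|\lesssim r^3\ee^{-cr^2t}M.
\]
At $t=0$ we have $V=\widehat\psi_0$ and
\begin{align*}
V'-\widehat\psi_1&=-\kappa r^2\widehat\psi_0+(\tfrac\delta2-\kappa)\widehat\psi_2,\\
V''-\widehat\psi_2&=\kappa^2r^4\widehat\psi_0-\delta r^2\widehat\psi_1+(\kappa^2-\tfrac{\delta^2}4)r^2\widehat\psi_2,
\end{align*}
so that $[\widehat\psi-V](0)\lesssim rM$. By \eqref{decay},
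\[
r^2|\widehat\psi-V|\lesssim r(1+r^2t)\ee^{-cr^2t}M,
\]
which is \eqref{profile} after decreasing $c$.

For $r\geqslant1$ we have $|\widehat J_j|\lesssim\ee^{-ct}$, while \eqref{decay} gives
\begin{equation}\label{high}
|\widehat\psi|\lesssim\ee^{-ct}\big(|\widehat\psi_0|+r^{-2}|\widehat\psi_1|+r^{-4}|\widehat\psi_2|\big).
\end{equation}
We conclude by Plancherel's theorem, the bound $|\widehat\psi_j|\leqslant\|\psi_j\|_{L^1}$, and \eqref{scale} with $k=1,0,-1$.
\end{proof}

\subsection{Optimal growth and decay rates}
For $t\geqslant4$ we set
\[
\widetilde{\ml D}_n(t):=\begin{cases}t^{2-\frac n2}&\mbox{if }n\leqslant3,\\(\ln t)^{\frac12}&\mbox{if }n=4,\\t^{1-\frac n4}&\mbox{if }n\geqslant5.\end{cases}
\]
The three cases arise from one integral:
\begin{equation}\label{Dn}
\widetilde{\ml D}_n(t)^2\approx\int_{1/t}^{1/\sqrt t}r^{n-5}\dd r=t^{4-n}\int_1^{\sqrt t}\tau^{n-5}\dd\tau.
\end{equation}

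\begin{theorem}\label{ThmB}
Let $n\geqslant1$, let $\psi_j\in H^{-2j}\cap L^1$ for $j=0,1,2$, and suppose that $P_{\psi_2}:=\int\psi_2\dd x\neq0$. Then, for all sufficiently large $t$,
\[
\widetilde{\ml D}_n(t)|P_{\psi_2}|\lesssim\|\psi(t,\cdot)\|_{L^2}\lesssim\widetilde{\ml D}_n(t)\sum_{j=0}^2\|\psi_j\|_{H^{-2j}\cap L^1}.
\]
\end{theorem}

\begin{proof}
Let $m:=\sum_j\|\psi_j\|_{L^1}$. For $r\leqslant1$, \eqref{decay} gives $r^2|\widehat\psi|+|\widehat\psi''|\lesssim m\ee^{-cr^2t}$. Integrating the bound on $\widehat\psi''$ twice, we also get $|\widehat\psi|\lesssim mt^2$ for $t\geqslant1$. We use the latter estimate for $r\leqslant1/t$ and the former elsewhere:
\[
\|\widehat\psi\|_{L^2(r\leqslant1)}^2\lesssim m^2\Big(t^{4-n}+\int_{1/t}^{1/\sqrt t}r^{n-5}\dd r+t^{2-\frac n2}\Big)\lesssim m^2\widetilde{\ml D}_n(t)^2.
\]
Together with \eqref{high}, this is the upper bound.

For the lower bound, consider
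\[
S_t:=\{\xi:\ r\leqslant t^{-1/2},\ \cos(rt)\leqslant0\}.
\]
On $S_t$ we have $\widehat J_2\geqslant\ee^{-\kappa}r^{-2}$. Since $|\widehat J_0|\leqslant1$ and $|\widehat J_1|\leqslant r^{-1}$, \eqref{profile} yields
\[
r^2|\widehat\psi|\geqslant\ee^{-\kappa}|\widehat\psi_2(\xi)|-Cmr\geqslant\tfrac12\ee^{-\kappa}|P_{\psi_2}|\qquad\mbox{on }S_t
\]
for large $t$, because $\widehat\psi_2$ is continuous and $\widehat\psi_2(0)=P_{\psi_2}$. Therefore
\[
\|\psi(t,\cdot)\|_{L^2}^2\gtrsim|P_{\psi_2}|^2\,t^{4-n}\int_{\{1\leqslant\tau\leqslant\sqrt t,\ \cos\tau\leqslant0\}}\tau^{n-5}\dd\tau.
\]
The condition $\cos\tau\leqslant0$ holds on half of every period, and $\tau^{n-5}$ varies by a bounded factor on any two consecutive periods in $[1,\infty)$. So, for $\sqrt t\geqslant1+2\pi$, the last integral is comparable to $\int_1^{\sqrt t}\tau^{n-5}\dd\tau$. Now \eqref{Dn} finishes the proof.
\end{proof}

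\section{Singular limits for small thermal diffusivity}
In this section $0<\kappa\leqslant1$, and \emph{all constants depend only on $a$, $\gamma$ and $n$}. The function $\psi$ solves the linear problem under the consistency condition
\begin{equation}\label{cons}
\psi_2=a\Delta\psi_1+\Delta\psi_0.
\end{equation}
The limit $\psi^{(0)}$ is the solution to
\[
\psi^{(0)}_{tt}-\Delta\psi^{(0)}-a\Delta\psi^{(0)}_t=0,\qquad(\psi^{(0)},\psi^{(0)}_t)(0,\cdot)=(\psi_0,\psi_1).
\]
Write $v_0:=\widehat\psi^{(0)}$ and $A:=\Lambda|\widehat\psi_0|+|\widehat\psi_1|$. By \eqref{P2} and Lemma \ref{Wave},
\begin{equation}\label{v0}
\ml Pv_0=-(\gamma-1)\kappa r^4v_0,\qquad|v_0'|+\Lambda|v_0|\lesssim\ee^{-c\rho t}A.
\end{equation}

\subsection{The first-order profile}
\begin{theorem}\label{ThmC}
Let $n\geqslant1$, $\psi_0\in H^2$ and $\psi_1\in L^2\cap L^1$, and assume \eqref{cons}. Then, for $t\geqslant0$,
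\[
\|(\psi-\psi^{(0)})(t,\cdot)\|_{L^2}\leqslant C\kappa\,\ml G_n(t)\big(\|\psi_0\|_{H^2}+\|\psi_1\|_{L^2\cap L^1}\big),
\]
where $\ml G_1(t):=(1+t)^{\frac14}$, $\ml G_2(t):=(\ln(\ee+t))^{\frac12}$ and $\ml G_n(t):=1$ for $n\geqslant3$.
\end{theorem}

\begin{proof}
By \eqref{cons}, the three initial values of $\widehat\psi-v_0$ vanish. Thus \eqref{unif} and \eqref{v0} give
\[
|\widehat\psi-v_0|\lesssim\kappa r^2\int_0^t|v_0|\dd\tau\lesssim\kappa\sqrt\rho\,\min\{t,\rho^{-1}\}A.
\]
The right-hand side is at most $\kappa(r^2|\widehat\psi_0|+|\widehat\psi_1|)$ for $r\geqslant1$, and at most $\kappa(|\widehat\psi_0|+\min\{rt,r^{-1}\}|\widehat\psi_1|)$ for $r\leqslant1$. Splitting at $r=(1+t)^{-1/2}$, we find
\[
\|\min\{rt,r^{-1}\}\|_{L^2(r\leqslant1)}^2\lesssim(1+t)^{1-\frac n2}+\int_{(1+t)^{-1/2}}^1r^{n-3}\dd r\lesssim\ml G_n(t)^2,
\]
and the claim follows.
\end{proof}

\subsection{The second-order profiles}
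The correctors are those found in \cite{CIP}. The first is
\[
\psi^{L,\kappa}:=(\gamma-1)\ee^{\kappa t\Delta}(\psi_1-a\Delta\psi_0),
\]
and the second, $\psi^{I,1}$, solves
\[
\begin{cases}
\psi^{I,1}_{tt}-\Delta\psi^{I,1}-a\Delta\psi^{I,1}_t=(\gamma-1)\Delta(\psi^{(0)}_t-a\Delta\psi^{(0)}),\\
(\psi^{I,1},\psi^{I,1}_t)(0,\cdot)=\big((1-\gamma)(\psi_1-a\Delta\psi_0),0\big).
\end{cases}
\]

\begin{theorem}\label{ThmD}
Let $n\geqslant3$, $\psi_0\in H^4$ and $\psi_1\in H^2\cap L^1$, and assume \eqref{cons}. Then
\[
\sup_{t\geqslant0}\big\|(\psi-\psi^{(0)}-\kappa\psi^{I,1}-\kappa\psi^{L,\kappa})(t,\cdot)\big\|_{L^2}\leqslant C\kappa^2\big(\|\psi_0\|_{H^4}+\|\psi_1\|_{H^2\cap L^1}\big).
\]
\end{theorem}

\begin{remark}
In \cite{CIP} the data lie in $(H^2\cap L^1)\times(H^1\cap L^1)$ for the first-order result, and in $(H^5\cap L^1)\times(H^3\cap L^1)$ for the second-order one. The better rates in Theorems \ref{ThmC} and \ref{ThmD} come from measuring the source in $L^1$ in time, as in \eqref{unif}. Absorbing it into the dissipation costs a factor $\kappa^{-1/2}$.
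\end{remark}

\begin{proof}
Put $v_1:=\widehat\psi^{I,1}$, $h:=\widehat\psi^{L,\kappa}$ and $X:=v_0'+ar^2v_0$. Then $X'=-r^2v_0$, $h=(\gamma-1)X(0)\ee^{-\kappa r^2t}$, and
\[
v_1''+ar^2v_1'+r^2v_1=-(\gamma-1)r^2X,\qquad v_1(0)=-(\gamma-1)X(0),\quad v_1'(0)=0.
\]
In particular $v_1''(0)=0$. From \eqref{P2} and \eqref{P1}, respectively,
\[
\ml Pv_1=(\gamma-1)r^4\big(v_0-\kappa\gamma X-\kappa v_1\big),\qquad
\ml Ph=-(\gamma-1)\kappa^2(a-\kappa)r^6h.
\]
Hence, by \eqref{v0} and \eqref{cons}, the error $R:=\widehat\psi-v_0-\kappa v_1-\kappa h$ satisfies
\begin{gather*}
\ml PR=(\gamma-1)\kappa^2r^4\big(\gamma X+v_1+(a-\kappa)\kappa r^2h\big),\\
(R,R',R'')(0)=(\gamma-1)\kappa^2X(0)\,(0,r^2,-\kappa r^4).
\end{gather*}
By \eqref{v0} we have $|X|\lesssim\ee^{-c\rho t}A$, and then Lemma \ref{Wave} gives $|v_1|\lesssim(1+\sqrt\rho\,t)\ee^{-c\rho t}A$. Also $\int_0^\infty\kappa r^2|h|\dd t\lesssim A$. Consequently,
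\[
[R](0)\lesssim\kappa^2r^2\Lambda A,\qquad\int_0^\infty|\ml PR|\dd t\lesssim\kappa^2r^4\rho^{-3/2}A,
\]
and \eqref{unif} yields $|R|\lesssim\kappa^2\max\{r^{-1},r^2\}A$. That is,
\[
|R|\lesssim\kappa^2\begin{cases}|\widehat\psi_0|+r^{-1}|\widehat\psi_1|&\mbox{if }r\leqslant1,\\ r^4|\widehat\psi_0|+r^2|\widehat\psi_1|&\mbox{if }r\geqslant1.\end{cases}
\]
Since $r^{-1}\in L^2(r\leqslant1)$ for $n\geqslant3$, the theorem follows.
\end{proof}

\section{Global well-posedness of the nonlinear problem}\label{SecNL}
We fix $\kappa>0$ again, and define
\begin{align*}
\ml A_s&:=(H^{s+4}\cap L^1)\times(H^{s+2}\cap L^1)\times(H^s\cap L^1),\\
\ml Z_s&:=\ml C([0,\infty),H^{s+4})\cap\ml C^1([0,\infty),H^{s+2})\cap\ml C^2([0,\infty),H^s).
\end{align*}

\begin{theorem}\label{ThmE}
Let $n\geqslant5$ and $s\geqslant\frac n2-2$. There is $\epsilon>0$ such that, if $\epsilon_0:=\|(\psi_0,\psi_1,\psi_2)\|_{\ml A_s}\leqslant\epsilon$, then \eqref{NL} has exactly one solution $\psi\in\ml Z_s$. For $\ell=0,1,2$ and $0\leqslant\sigma\leqslant s+4-2\ell$, it satisfies
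\begin{equation}\label{NLdecay}
\|\partial_t^\ell\psi(t,\cdot)\|_{\dot H^\sigma}\lesssim\epsilon_0(1+t)^{\frac{2-\ell-\sigma}2-\frac n4}.
\end{equation}
\end{theorem}

\begin{remark}
The cases $\sigma=0$ and $\sigma=s+4-2\ell$ are the estimates of \cite[Theorem 5.1]{CIP}. The proof given there bounds $\psi_t$ in $L^\infty$ by an embedding stated for $2s>n$, and for $s=\frac n2-2$ the space $H^{s+2}$ is not contained in $L^\infty$. The integral term in \eqref{weight} gains one derivative for $\psi_t$, so this endpoint needs no separate treatment below.
\end{remark}

\subsection{Setting of the proof}
We look for the source term as a fixed point. Let
\[
\|N\|_Y:=\|N\|_{L^\infty(r\leqslant1)}+\|\langle\xi\rangle^sN\|_{L^2},\qquad
\|f\|_{\ml X}:=\Big\|\int_0^\infty W|f|\dd t\Big\|_Y,
\]
and let $\ml X$ be the Banach space of measurable functions $f(t,\xi)$ with $\|f\|_{\ml X}<\infty$. Given $f\in\ml X$ and data in $\ml A_s$, define $\psi=\psi^f$ by solving $\ml P\widehat\psi=f$ with these data. We call
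\[
N:=[\widehat\psi](0)+\int_0^\infty W|f|\dd t
\]
the \emph{majorant} of $\psi$. Clearly $\|N\|_Y\lesssim\epsilon_0+\|f\|_{\ml X}$. With the notation $z_\psi:=|\widehat\psi_t|+r|\widehat\psi|$, estimate \eqref{weight} says that
\begin{equation}\label{major}
|\partial_t^\ell\widehat\psi|\lesssim\Lambda^{\ell-2}W^{-1}N\quad(\ell=0,1,2),\qquad
k:=\|Wz_\psi\|_{L^2(0,\infty)}\lesssim\frac N{r\Lambda}.
\end{equation}
Since $n\geqslant5$, we have $r^{-2}\in L^2(r\leqslant1)$. Thus $\langle\xi\rangle^{s+4-2\ell}\Lambda^{\ell-2}N\in L^2$, and $\psi\in\ml Z_s$ by dominated convergence. Moreover, for $0\leqslant\sigma\leqslant s+4-2\ell$, \eqref{major} and \eqref{scale} give
\begin{align}
\|\partial_t^\ell\psi(t,\cdot)\|_{\dot H^\sigma}
&\lesssim\Big(\|r^{\sigma+\ell-2}\ee^{-r\sqrt t}\|_{L^2(r\leqslant1)}+\ee^{-\sqrt t}\Big)\|N\|_Y\notag\\
&\lesssim(1+t)^{\frac{2-\ell-\sigma}2-\frac n4}\|N\|_Y.\label{lindecay}
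\end{align}

\subsection{Estimate of the nonlinear term}
Write $F(\psi)=B(\psi,\psi)$, where
\[
B(\psi,\varphi):=c_0^{-2}\big(2\nabla\psi_t\cdot\nabla\varphi_t+2\nabla\psi\cdot\nabla\Delta\varphi+(\gamma-1)\Delta\psi\Delta\varphi+(\gamma-1)\psi_t\Delta\varphi_t\big).
\]
Put $\zeta:=\xi-\eta$. In the Fourier transform of each of the four products, the integrand is bounded by $z_\psi(\eta)z_\varphi(\zeta)$ times $|\eta||\zeta|$ or $|\zeta|^2$. Hence
\begin{equation}\label{symbol}
|\widehat{B(\psi,\varphi)}(t,\xi)|\lesssim\int\max\{|\eta|,|\zeta|\}^2z_\psi(t,\eta)z_\varphi(t,\zeta)\dd\eta.
\end{equation}

\begin{lemma}\label{Bilinear}
If $\psi$ and $\varphi$ have majorants $N_1$ and $N_2$, then
\[
\|\widehat{B(\psi,\varphi)}\|_{\ml X}\lesssim\|N_1\|_Y\|N_2\|_Y.
\]
\end{lemma}
\begin{proof}
Let $k_1,k_2$ be the corresponding functions in \eqref{major}. Since $\min\{1,|\xi|\}$ is subadditive, $W(t,\xi)\leqslant W(t,\eta)W(t,\zeta)$. We apply the Cauchy--Schwarz inequality in $t$ to \eqref{symbol}, and put the factor $\langle\xi\rangle^s$ on the larger of the two frequencies. As $r^2k_i\lesssim N_i$, this gives
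\[
\langle\xi\rangle^s\int_0^\infty W|\widehat{B(\psi,\varphi)}|\dd t\lesssim(\langle\cdot\rangle^sN_1)*k_2+k_1*(\langle\cdot\rangle^sN_2).
\]
We have $k_i\lesssim r^{-2}N_i$ for $r\leqslant1$ and $k_i\lesssim r^{-3}N_i$ for $r\geqslant1$. Because $n\geqslant5$ and $s+3>\frac n2$, it follows that $\|k_i\|_{L^1}+\|k_i\|_{L^2}\lesssim\|N_i\|_Y$. Young's inequalities $L^2*L^1\subset L^2$ and $L^2*L^2\subset L^\infty$ complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{ThmE}}
\emph{Existence and decay.} Let $\Phi(f):=\widehat{F(\psi^f)}$. The difference $\psi^f-\psi^g$ has zero data and source $f-g$. By Lemma \ref{Bilinear} and bilinearity,
\begin{align*}
\|\Phi(f)\|_{\ml X}&\lesssim(\epsilon_0+\|f\|_{\ml X})^2,\\
\|\Phi(f)-\Phi(g)\|_{\ml X}&\lesssim(\epsilon_0+\|f\|_{\ml X}+\|g\|_{\ml X})\|f-g\|_{\ml X}.
\end{align*}
For small $\epsilon$, the map $\Phi$ is therefore a contraction of the ball $\|f\|_{\ml X}\leqslant\epsilon_0$ into itself. If $f$ is its fixed point, then $\psi^f\in\ml Z_s$ solves \eqref{NL}, and \eqref{lindecay} gives \eqref{NLdecay}.

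\smallskip
\emph{Uniqueness in $\ml Z_s$.} Let $\sigma_1,\sigma_2\geqslant2$ and $\mu:=\sigma_1+\sigma_2-2>\frac n2$. Distinguishing which frequency is larger, we see that
\[
\max\{|\eta|,|\zeta|\}^2\leqslant\langle\eta\rangle^{\sigma_1}\langle\zeta\rangle^{\sigma_2}\big(\langle\eta\rangle^{-\mu}+\langle\zeta\rangle^{-\mu}\big).
\]
Since $\langle\cdot\rangle^{-\mu}\in L^2$, \eqref{symbol} and Young's inequality give, at each time,
\begin{equation}\label{product}
\|B(\psi,\varphi)\|_{L^2}\lesssim\|\langle\xi\rangle^{\sigma_1}z_\psi\|_{L^2}\|\langle\xi\rangle^{\sigma_2}z_\varphi\|_{L^2}.
\end{equation}
Now let $\psi,\varphi\in\ml Z_s$ be solutions with the same data. Put $w:=\psi-\varphi$ and
\[
G:=F(\psi)-F(\varphi)=B(w,\psi)+B(\varphi,w).
\]
On a given bounded time interval, $\langle\xi\rangle^{s+2}z_\psi$ and $\langle\xi\rangle^{s+2}z_\varphi$ are bounded in $L^2$ by some constant $M$. By \eqref{product} with $\sigma_1=\sigma_2=s+2$, which is allowed as $2s+2\geqslant n-2>\frac n2$, the function $G$ is bounded in $L^2$ there. With the exponents $3$ and $s+2$ we get
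\[
\|G(t,\cdot)\|_{L^2}\lesssim M\|\langle\xi\rangle^3z_w(t,\cdot)\|_{L^2}.
\]
On the other hand, $\ml P\widehat w=\widehat G$ with zero data, so that for $T\leqslant1$
\[
\langle\xi\rangle^3\|z_w\|_{L^2(0,T)}\lesssim\int_0^T|\widehat G|\dd t\leqslant\sqrt T\,\|\widehat G\|_{L^2(0,T)}.
\]
For $r\geqslant1$ this is \eqref{weight} with the source cut off at time $T$. For $r\leqslant1$ it follows by integrating the bound on $\widehat w''$ in \eqref{decay}. Combining the last two displays,
\[
\|G\|_{L^2((0,T)\times\mb R^n)}\lesssim M\sqrt T\,\|G\|_{L^2((0,T)\times\mb R^n)}.
\]
Thus $G=0$, and hence $w=0$, on an interval $[0,T]$ whose length depends only on $M$. Repeating the argument gives $\psi=\varphi$ for all times. Applied to the complex conjugate of $\psi$, uniqueness also shows that real data give a real solution. \qed

\section{Concluding remarks}
The structure of the equation enters Proposition \ref{Main} through the positivity of $p_2-\alpha$ and $d$, which follows from $\gamma>1$ and $a>0$. This is why Theorems \ref{ThmA}, \ref{ThmB} and \ref{ThmE} need no smallness of $\kappa$. The multiplier degenerates for $a=0$, so the inviscid model discussed at the end of \cite{CIP} is not covered. We have also not revisited the formal expansions of order higher than two in \cite{CIP}, or the second-order large time profiles of \cite{CT}.

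\end{document}
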